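\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\ms}{\overline{\rm MS}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Li}{{\rm Li}}
\newcommand{\M}{{\cal M}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Pole- versus $\ms$-mass of the top quark:\\
mixed electroweak--QCD terms beyond three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed electroweak--QCD terms in the relation between the pole- and the
$\ms$-mass of the top quark are known through three loops. We determine, for
every $n$, the term of order $G_FM_t^2\alpha_s^n$ with the highest power of
the number of light flavours, in the gaugeless limit and for arbitrary Higgs
mass. The Goldstone boson contributions are obtained in closed form. The Higgs
contribution is reduced to a two-fold integral of elementary functions, which
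is solved for $M_H=0$; in this case the four-loop coefficient is given
analytically. In addition, the conversion between the $\ms$-masses with and
without tadpoles is carried to five loops.
\end{abstract}

\section*{}

The top quark enters the $\rho$-parameter quadratically \cite{veltman}, so that
precise predictions depend on how its mass is defined. Multi-loop calculations
are simplest with the $\ms$-mass, and their results are converted to the pole
mass $M_t$ afterwards. At order $\alpha_sG_FM_t^2$ this conversion was obtained
in \cite{rho3} without, and in \cite{JK1,JK2} with, the Higgs tadpole diagrams.
Faisst, K\"uhn and Veretin \cite{FKV} derived the two-loop ratio of the two
running masses and showed that it reconciles these results.

Since then the two-loop relation has been completed for both definitions
\cite{twoloop}, and the pure QCD relation has reached four loops \cite{QCD4}.
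Very recently the terms of order $\alpha\alpha_s^2$ were calculated in the full
theory \cite{GW}, and all three-loop terms in the gaugeless limit \cite{BKV}.
Beyond three loops the top-quark tadpole is available, from the four-loop
effective potential \cite{Martin4} and the five-loop quark condensate
\cite{MMS}. We know of no four-loop result for the mass shift from diagrams in
which a Higgs or Goldstone boson is emitted and absorbed by the top-quark line.

In this note we evaluate a gauge invariant part of these diagrams at four loops
and at every higher order, namely the part with the largest number of
light-quark loops. Such terms have long been known for the pure QCD relation
and for the top-quark width \cite{chain,BB}, and we borrow the summation of
bubble chains from that work. The new element is the mixed two-loop mass shift
as a function of the gluon virtuality, together with its renormalization to all
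orders. Throughout we work in the gaugeless limit, with $n_l$ massless quarks,
to first order in $X_t$ and at $\mu=M_t$, and we write
\[
X_t=\frac{G_FM_t^2}{8\sqrt2\pi^2},\qquad a=\frac{\alpha_s(M_t)}{\pi},\qquad
r=\frac{M_H^2}{M_t^2}.
\]

Consider first the tadpoles, for which published results suffice. The masses
$m_{\rm tadp}$ and $m_{\rm notadp}$ are the same Yukawa coupling multiplied by
the minimum $v_0$ of the tree-level potential and by the minimum $v$ of the
effective potential, respectively. To first order $M_H^2(v_0-v)=\Delta V'(v)$,
where $\Delta V$ is the loop correction to the potential. The Higgs loop
receives no QCD corrections at this order. The top-quark part of $v\Delta V'$
is the derivative of the QCD vacuum energy with respect to $\ln m$, that is,
the condensate. Hence
\begin{equation}
\frac{m_{\rm tadp}}{m_{\rm notadp}}=1+X_t\Big[-\frac32\,r\,(1-\ln r)
+\frac{4N_c}{r}\,{\cal T}\Big],
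\label{ratio}
\end{equation}
where the renormalization group equation of the condensate gives
\[
M_t^4\,{\cal T}=\bar m^4{\cal K}(\bar a)+\int_{\bar m^2}^{M_t^2}
\frac{d\mu^2}{\mu^2}\,m^4(\mu)\,\gamma\big(\alpha_s(\mu)/\pi\big),\qquad
\bar m=m(\bar m),\quad \bar a=\frac{\alpha_s(\bar m)}{\pi}.
\]
For $n_l=5$, Eqs.~(3.27) and (3.28) of \cite{MMS} read
${\cal K}=1+\frac{10}3a+21.588a^2+168.43a^3+k_4a^4$, with $k_4\approx1032$, and
$\gamma=1+\frac43a+1.0458a^2-21.636a^3+\dots$ The pure QCD value of
$m(M_t)/M_t$ is $Z=1-\frac43a-9.1253a^2-80.405a^3-872(2)a^4$ \cite{QCD4}. It
implies $\ln(M_t^2/\bar m^2)=\frac83a+14.695a^2+139.33a^3+1659a^4$ and
$\bar a=a+4.667a^3+30.05a^4$, and therefore
\begin{equation}
{\cal T}=1+\tfrac23a-7.329\,a^2-119.20\,a^3+[k_4-3151(4)]\,a^4 .
\label{T5}
\end{equation}
The first two terms reproduce the ratio found in \cite{FKV}.

The remaining diagrams determine the coefficients in
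\begin{equation}
\frac{m_{\rm notadp}}{M_t}=Z+X_t\sum_{n\ge0}a^n\,C^{(\alpha_s^nX_t)} .
\end{equation}
At one loop $C^{(X_t)}=-s$, where
\[
s=-\frac12+\int_0^1dx\,(1+x)\ln\Delta,\qquad \Delta=(1-x)^2+rx .
\]
Our main result is that for all $n\ge1$ and all $r$
\begin{gather}
C^{(\alpha_s^nX_t)}=-\frac{C_F}{4}\Big(-\frac{n_l}{6}\Big)^{n-1}c_n
+O(n_l^{n-2}),\nonumber\\
c_n=(n-1)!\,\Big[e^{5u/3}\big({\rm Re}\,\M-3s\,\M_0\big)\Big]_{n-1}
+\frac{(-1)^{n-1}}{n}\Big(\frac{f_{n+1}}{n+1}-3g_{n+1}-s\,g_n\Big).
\label{main}
\end{gather}
Here $[\dots]_j$ is the coefficient of $u^j$ in the Laurent series about $u=0$,
\[
\M_0=\frac{6S}{2-u},\qquad S=\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(1-u)},
\]
and $g_j$, $f_j$ are the Taylor coefficients of
\begin{equation}
g(\ep)=\frac{(3-2\ep)\,\Gamma(4-2\ep)}
{3\,\Gamma(3-\ep)\Gamma(2-\ep)^2\Gamma(1+\ep)},\qquad
f(\ep)=\frac{(3-2\ep)(2-5\ep-\ep^2)}{2(1-\ep)}\,g(\ep).
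\label{gf}
\end{equation}
The function $\M=\M_H+\M_\chi+\M_\phi$ is the sum of the contributions of the
Higgs boson and of the neutral and charged Goldstone bosons. They are given in
Eqs.~(\ref{TH}), (\ref{Mchi}) and (\ref{Mphi}). For $M_H=0$ Eq.~(\ref{TH}) is
integrated in Eq.~(\ref{MH}), and the two-, three- and four-loop coefficients
become
\begin{align}
c_1&=-\tfrac{103}{4}+3\zeta_2+96\zeta_2L-30\zeta_3=52.581,\nonumber\\
c_2&=-\tfrac{3925}{48}+115\zeta_2-32\zeta_2L-9\zeta_3+168\zeta_4-16A_4=123.874,
\nonumber\\
c_3&=-\tfrac{283699}{864}+\tfrac{1079}{2}\zeta_2-\tfrac{2272}{3}\zeta_2L
+\tfrac{1709}{6}\zeta_3-\tfrac{985}{4}\zeta_4+\tfrac{32}{3}A_4\nonumber\\
&\quad+502\zeta_5+12\zeta_2\zeta_3-32A_5=673.682,
\label{c123}
\end{align}
with $L=\ln2$ and
\[
A_4=8\Li_4(\tfrac12)+\tfrac13L^4+4\zeta_2L^2,\qquad
A_5=16\Li_5(\tfrac12)-\tfrac2{15}L^5-\tfrac83\zeta_2L^3-\tfrac{41}2\zeta_4L .
\]

To derive Eq.~(\ref{main}), note that $n_l^{n-1}$ arises only if all light
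loops are inserted into a single gluon propagator. Diagrams with a scalar
attached to a closed quark loop start at order $X_t\alpha_s^2n_l^0$ and do not
contribute. We therefore need the mixed two-loop self-energy before the
integration over the gluon momentum $k$. The pole mass is gauge independent, so
the Feynman gauge can be used.

Set $d=4-2\ep$, $h=1-\ep$ and $M_t=\mu=1$. Let $p$ be the external momentum,
$p^2=1$, and $l$ the momentum of the scalar. The three scalars can be treated
together. After $\gamma_5$ has been anticommuted along the open fermion line,
each acts like a scalar of squared mass $r_\eta$ which changes the fermion mass
from $1$ to $\eta$. One has $(\eta,r_\eta)=(1,r)$, $(-1,0)$, $(0,0)$ for $H$,
$\chi$, $\phi$. The parity-odd part of the self-energy does not shift the pole
at first order in $X_t$. Define
\begin{gather*}
K=-k^2,\qquad P=r_\eta-l^2,\qquad D_1=1-(p+k)^2,\\
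D_2=\eta^2-(p+l)^2,\qquad D_3=\eta^2-(p+k+l)^2,\\
\kappa=1+\eta,\qquad \nu=\kappa^2-r_\eta,\qquad N=\nu+P,\qquad \tau=2-hK,
\end{gather*}
and let $\int_l$ denote the Euclidean integral
$e^{\gamma_E\ep}\int d^dl/\pi^{d/2}$. With the pole mass in all propagators, the
bare mass $m_0$ obeys
\begin{equation}
\ln\frac{M_t}{m_0}=C_F\frac{\alpha_{s,0}}{4\pi}\int_k\frac{T_0}{K}
+X_0\sum_\eta\Big(\sigma_\eta+C_F\frac{\alpha_{s,0}}{4\pi}\int_k\frac{T_\eta}{K}\Big),
\label{bare}
\end{equation}
where $X_0=m_0^2/(16\pi^2v^2)$ and
\[
T_0=h+\frac{\tau}{D_1},\qquad \sigma_\eta=-\frac12\int_l\frac{N-D_2}{PD_2},
\qquad \sigma\equiv\sum_\eta\sigma_\eta=-\frac{3}{2\ep}+s-\frac{i\pi}2+O(\ep).
\]
We label the three functions $T_\eta$ by $H,\chi,\phi$, so that $T_0$ always
means the pure QCD integrand. The real part is taken at the end. Projecting
with $\frac14{\rm tr}[(p\!\!\!/+1)\dots]$ one finds
\begin{align}
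T_\eta={}&\int_l\frac{1}{PD_1D_3}\Big[\frac{\tau(N-D_3)}{D_1}-2\kappa
+h(D_2-D_3)\Big]\nonumber\\
&+\int_l\frac{2}{PD_1D_2D_3}\Big[(N-D_1-D_3)(N-D_2)-2\eta N-\kappa^2K\nonumber\\
&\hspace{3.4cm}+\kappa(\eta D_1+D_2+D_3)+\ep(KN-D_1D_2)\Big]\nonumber\\
&+\int_l\frac{1}{PD_2D_3}\Big[\frac{(2\eta^2-hK+hD_3)N}{D_2}-2\eta\kappa
+h(D_1-D_3)\Big]\nonumber\\
&+\sigma_\eta\frac{2T_0-d}{D_1}
-T_0\int_l\frac{\eta^2N-\eta\kappa D_2}{PD_2^2}+T_0\,\sigma_\eta .
\label{traces}
\end{align}
The three two-loop topologies appear in the order: scalar inside the gluon
loop, crossed diagrams, gluon inside the scalar loop. The last line contains
the two mass counterterms and the product term from expanding the logarithm.

For the $l$-integration we introduce
\begin{gather*}
V=\int_l\frac1{PD_2D_3},\qquad B=\int_l\frac1{PD_3},\qquad
(p+k)^\mu B_1=\int_l\frac{(p+k+l)^\mu}{PD_3},\\
\bar B=\int_l\frac1{PD_2},\qquad B_K=\int_l\frac1{D_2D_3},\qquad
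A=\int_l\frac1{D_2},\qquad A_P=\int_l\frac1P .
\end{gather*}
A dot on $V$, $\bar B$, $B_K$ or $A$ indicates that $D_2$ is squared. Only two
numerators have to be reduced,
\[
\int_l\frac{D_2-D_3}{PD_3}=KB-(K+D_1)B_1,\qquad
\int_l\frac{P}{D_2D_3}=A+\Big(r_\eta-1-\eta^2+\frac{D_1-K}2\Big)B_K ,
\]
and Eq.~(\ref{traces}) turns into
\begin{align}
T_\eta={}&\Big[\frac{2\nu(\nu-2\eta+\ep K)-2\kappa^2K}{D_1}+hD_1-2\nu\Big]V
+(2\eta^2-hK)(\nu\dot V+\dot B_K)\nonumber\\
&+\frac{\tau\nu(B-\bar B)}{D_1^2}+\Big(\frac{hK-2\nu}{D_1}+2h\Big)B
-h\frac{K+D_1}{D_1}B_1\nonumber\\
&+\frac{2\nu-(1-2\ep)K-D_1}{D_1}B_K
+\frac{(2\kappa-\nu)\bar B+A_P-A}{D_1}-h\bar B\nonumber\\
&+(h-\eta^2T_0)(\nu\dot{\bar B}+\dot A)+T_0(\eta\kappa\bar B+\sigma_\eta).
\label{red}
\end{align}
All poles in $\ep$ cancel at fixed $k$. The limit $\ep\to0$ is obtained by
setting $\ep=0$ in the coefficients, dropping the poles of the one-loop
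functions, and adding the term $K/D_1-1$ which arises from $\ep\times1/\ep$.

The $\ep$-dependence thus matters only at large $K$. Denote the average over the
directions of $k$ by $\av{\dots}$. From $\av{(D_1-K)^2}=-4K/d$ one has
$K\av{T_0}\to4(d-1)/d$. The large-momentum expansion \cite{Smirnov} of
$\av{T_\eta}$ has two regions. For soft $l$ the gluon subgraphs are local. They
rescale the bare mass and the bare Yukawa coupling by the same factor. At fixed
pole mass this changes only $X_0$, and the region contributes
$2\sigma_\eta\av{T_0}$.

For hard $l$ the term of order $1/K$ is, on dimensional grounds, independent of
$r_\eta$ and at most linear in $\eta$. Its sum over the scalars is therefore
three times its value for $\eta=0$. With
$G=e^{\gamma_E\ep}\Gamma(\ep)\Gamma(1-\ep)^2/\Gamma(2-2\ep)$ the hard parts of
the functions in Eq.~(\ref{red}) are, to the accuracy needed,
\begin{gather*}
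B_K=GK^{-\ep},\qquad B=2B_1=G(D_1-1)^{-\ep},\qquad
\dot B_K=-(1-2\ep)\frac{B_K}K,\\
\dot V=\ep\,\frac{\dot B_K}K,\qquad
V=\dot B_K\Big[1-\frac{(1+\ep)(D_1-K)}{2K}-\frac{2\ep^2}{dK}\Big],
\end{gather*}
where the last term of $V$ has already been averaged. The terms of order $K^0$
cancel, and there remains
\begin{equation}
K\sum_\eta\av{T_\eta}=\frac{4(d-1)}{d}\Big[2\sigma
+\frac32(2-5\ep-\ep^2)\,GK^{-\ep}\Big]+O\Big(\frac{\ln K}K\Big).
\label{asy}
\end{equation}

We now insert the light-quark loops. Let $\beta_0=-2n_l/3$ and $b=\beta_0a/4$.
The chain is a geometric series in the one-loop bubble
${\cal D}K^{-\ep}/\ep$, where
${\cal D}=3\ep hG/(3-2\ep)=1+\frac53\ep+\dots$ Its sum, including the
renormalization of $\alpha_s$, amounts to the replacement
\[
\frac{\alpha_{s,0}}{4\pi}\int_k\frac1K\;\to\;
\frac{e^{\gamma_E\ep}}{\beta_0\,\Gamma(2-\ep)\,{\cal D}}\int_0^\infty dK\,b(\lambda),
\qquad \lambda=\ln K-\frac{\ln{\cal D}}{\ep},
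\]
where $db/d\lambda=-\ep b-b^2$ and $b(0)=b$. With the normalization factor
included, but without $1/\beta_0$, the limit of $K\av{T_0}$ becomes $g(\ep)$ and
Eq.~(\ref{asy}) becomes $2\sigma g(\ep)+f(\ep)e^{-\ep\lambda}/\ep$. This is the
origin of the functions (\ref{gf}).

We subtract these asymptotic forms for $\lambda>0$. The remainders can be
integrated at $\ep=0$, where $b(\lambda)=\sum_nb^n(-\lambda)^{n-1}$ and
$\lambda=\ln K-\frac53$. They give
\begin{equation}
R=\sum_{n\ge1}b^n(n-1)!\,[e^{5u/3}\M]_{n-1},\qquad
\M_\eta(u)=\int_0^\infty dK\,K^{-u}\av{T_\eta}_{\ep=0},
\label{mellin}
\end{equation}
and a corresponding series $R_0$ built from $T_0$. Indeed, the subtraction
terms are linear in $\lambda$ at $\ep=0$ and remove precisely the poles at
$u=0$. The subtracted parts are integrated with $b(\lambda)$ as variable:
\[
\int_0^\infty\!d\lambda\,b(\lambda)=\int_0^b\!\frac{dx}{\ep+x},\qquad
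I\equiv\int_0^\infty\!d\lambda\,b(\lambda)e^{-\ep\lambda}
=\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}\frac{b^n}{\ep^n}.
\]
The integral $\int_0^bdx\,g(-x)/(\ep+x)$ consists of poles only. Multiplied by
$C_F/\beta_0$ it is the QCD part of $\ln(m/m_0)$. It also converts $X_0$ into
$X=m^2/(16\pi^2v^2)$. To first order in $1/\beta_0$ at fixed $b$,
Eq.~(\ref{bare}) then reads
\begin{equation}
\ln\frac{M_t}{m_0}=\text{QCD poles}+q
+X\Big\{\sigma+\frac{C_F}{\beta_0}\Big[2\sigma Q+\frac{f(\ep)}{\ep}I+R\Big]\Big\},
\label{ren}
\end{equation}
with $q=(C_F/\beta_0)(Q+R_0)$ and
\[
Q=\int_0^bdx\,\frac{g(\ep)-g(-x)}{\ep+x}
=\sum_{n\ge1}\frac{(-1)^{n-1}b^n}{n}\sum_{j\ge0}g_{n+j}\,\ep^j .
\]
Since $Q$ is regular, the poles of Eq.~(\ref{ren}) do not depend on $r$. They
are absorbed by the $\ms$ counterterm, and the finite part is $\ln(M_t/m)$.
Exponentiating and using $X=X_te^{-2q}$ multiplies the curly bracket by
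$-X_t(1-3q)$. The coefficient of $b^n$ is then Eq.~(\ref{main}). The simple
poles yield, in addition, the Yukawa part of the anomalous dimension,
\begin{equation}
\frac{d\ln m_{\rm notadp}}{d\ln\mu^2}\Big|_X=X\Big[\frac32
+\frac{C_F}{\beta_0}\sum_{n\ge1}\gamma_nb^n\Big],\qquad
\gamma_n=(-1)^n\,\frac{f_n-3(n+1)g_n}{n},
\label{gam}
\end{equation}
so that $\gamma_1=12$, $\gamma_2=\frac{99}8$ and
$\gamma_3=18\zeta_3-\frac{619}{36}$.

It remains to evaluate the four-dimensional averages. We use the hyperspherical
method \cite{LR}. For Euclidean vectors,
\[
\frac1{(v_1-v_2)^2+m^2}=Y\sum_{n\ge0}(|v_1||v_2|Y)^n\,U_n(\hat v_1\!\cdot\hat v_2),
\]
where $U_n$ are Chebyshev polynomials and $Y$ is the smaller root of
$v_1^2v_2^2Y^2-(v_1^2+v_2^2+m^2)Y+1=0$. For $1/D_1$ on the mass shell we call
this root $y$. Then $\av{1/D_1}=y$, and we abbreviate
\begin{gather*}
w=\frac1K=y(1+y),\qquad \beta=1+2y,\qquad z=\frac y{1+y}=1-Ky,\\
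\ell_0=\ln z,\qquad \ell_1=\ln(1+y),\qquad {\cal L}=\ln[(1+z)^2(1-z)].
\end{gather*}

With $k$ and $q=p+l$ as loop momenta, the three angles in $1/(D_1PD_3)$ form a
closed triangle. Its average is therefore a series $\sum_nx_0^n/(n+1)$, that is,
a logarithm. For $\eta=\pm1$ we use as radial variable $x=q_E^2Y_P$, where
$Y_P$ is the root belonging to $1/P$. On the mass shell $x$ runs from 0 to 1,
and $D_2$ equals $D=\Delta/(1-x)$. This parametrization includes the contour
deformation required for $M_H<M_t$. Put $\omega=D/x$ and
\[
Y=\frac{2}{K+D+\sqrt{(K-D)^2+4K}},\qquad
\tilde Y=\frac{2}{K+\omega+\sqrt{(K+\omega)^2+4K}} .
\]
Then
\begin{gather*}
\av V=\int\frac{dD}D\,xY,\qquad
\av{(D_1-K)V}=\frac K2\int\frac{dD}D\,x^2Y^2,\\
K\av{V/D_1}=\int\frac{dD}D\ln(1+KyxY),\qquad
\av{\dot V-\dot{\bar B}/D_1}=\int\frac{dD}{D^2}\,x\,(Y-y).
\end{gather*}
The functions $B$ and $B_1$ differ from their values at $D_1=0$ by
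$-\int dx\,\{1,x\}\ln(1+D_1/\omega)$. After an integration by parts they
require only $\av{1/(D_1+\omega)}=\tilde Y$. Finally $B_K=2+\beta\ell_0$ and
$\dot B_K=-w\ell_0/\beta$. With $\nu=4-r$ and $\tau=2-K$, Eq.~(\ref{red}) gives
\begin{align}
\M_H={}&\int_0^\infty dK\,K^{-u}\av{T_H},\qquad 0<{\rm Re}\,u<\tfrac12,\nonumber\\
\av{T_H}={}&\int_{x=0}^{1}\frac{dD}{D}\Big\{\big[2\nu(\nu-2)w-8\big]\ln(1+KyxY)
\nonumber\\
&\hspace{2.2cm}+(K-2\nu)xY+\frac K2x^2Y^2+\tau\nu x\frac{Y-y}D\Big\}\nonumber\\
&-\int_{x=0}^{1}\frac{d\omega}{\omega}\,x\Big\{\tau\nu\frac{y-\tilde Y}\omega
+\tilde Y\Big[(3-x)K-2\nu+\Big(2-\frac x2\Big)K\tilde Y\Big]\Big\}\nonumber\\
&-\frac{\tau w\ell_0}\beta+\big[(2\nu-K)y-1\big](2+\beta\ell_0)-z
+2\int_0^1dx\,\big[\nu y-\beta(1-x)\big]\ln\Delta .
\label{TH}
\end{align}

For a massless scalar the contours degenerate. First $x=1-D$ while $D$ runs from
1 to 0, and then $x=1$ while $D$ runs from 0 to $\infty$. Likewise
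$x=1/(1+\omega)$ on the way to $\omega=0$, and $x=1$ on the way back. Since
$D=1+1/Y-1/(1-KY)$ and $\omega=1/\tilde Y-K-K\tilde Y$, the integrands become
rational in $Y$ or $\tilde Y$. For the logarithmic term this holds after
differentiation with respect to $K$, and it gives
$d\Phi={\cal L}\,d\ell_0-\ell_0\,d{\cal L}$ for $\Phi=K\av{V/D_1}$. As $\Phi$
vanishes at $z=0$,
\[
\Phi=-4\Li_2(-z)-2\Li_2(z)-\ell_0{\cal L}.
\]
The averages are collected in Table~\ref{tab}.

For $\eta=0$ one has $B=2-\ln(p+k)_E^2$, $B_1=B/2$ and
\[
V=\frac1{k_>^2}\sum_{n\ge0}\Big(-\frac{k_<}{k_>}\Big)^nU_n
\Big[\frac{\ln(k_>^2/k_<^2)}{n+1}+\frac2{(n+1)^2}\Big],
\]
where $k_>$ and $k_<$ are the larger and the smaller of $|k|$ and $|p|$. The
averages have an outer branch, $K>p_E^2$, and an inner branch, $K<p_E^2$. Both
are listed in Table~\ref{tab} after continuation to $p_E^2=e^{-i\pi}$.

\begin{table}[t]
\centering\footnotesize
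\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
 & $\eta=\pm1$, $r_\eta=0$ & $\eta=0$, outer & $\eta=0$, inner\\ \hline
$V$ & $y+\ell_1+(w-2y)\ell_0$ & $w(\ell+2)$ & $\ell-2$\\
$(D_1-K)V$ & $\frac{2-z+2y-2K\ell_1}4+(\frac w2-z)\ell_0$
 & $\frac w2(\ell+1)$ & $\frac K2(1-\ell)$\\
$KV/D_1$ & $\Phi$ & $\ell\ell_1-2\Li_2(-y)$ & $-\ell\ell_0-2\Li_2(1-z)$\\
$B$ & $2+y+\frac z2+(1+w)\ell_0$ & $2-\ln K+\frac w2$ & $2+i\pi+\frac K2$\\
$B/D_1$ & $3y-\ell_1+w\ell_0$ & $y(2-\ln K)-\beta\ell_1+w$
 & $y(2+i\pi)-\beta\ell_0-1$\\
$(B-\bar B)/D_1^2$ & $\frac12(\beta{\cal L}-\ell_1)+y^2\ell_0$
 & $\frac{y\ell_1-y^2\ell}{1+z}-y^2$ & $\frac{y\ell_0}{1+z}+1+y$\\
$(1+K/D_1)B_1$ & $\frac{10-5z-2y-2K\ell_1}4+(1-\frac w2)\ell_0$
 & from $B_1=B/2$ & from $B_1=B/2$\\
$W$ & $\frac12(\beta{\cal L}+\ell_1)-y+\frac{2y^3}\beta\ell_0$
 & $\frac w2-\ln K$ & $i\pi+\frac K2$
\end{tabular}
\caption{\label{tab}Angular averages for massless scalars, with the poles in
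$\ep$ removed and $\ell=\ln K+i\pi$. For $\eta=\pm1$,
$W=\dot V-\dot{\bar B}/D_1$, $\bar B=2$ and $A=-1$. For $\eta=0$,
$W=\dot{\bar B}+\dot A-K(\dot V+\dot B_K)$, $\bar B=2+i\pi$ and $B_K=2-\ln K$.}
\end{table}

Inserting the table into Eq.~(\ref{red}) we obtain $\av{T_0}=z+2y$ and
\begin{align*}
\av{T_\chi}={}&5y-\frac z2+3y\Big(y-\frac1\beta\Big)\ell_0,\\
\av{T_H}_{r=0}={}&\av{T_\chi}+4(2-K)\Big[2w\Phi+\beta{\cal L}-y
+y^2\Big(1+\frac{2y}\beta\Big)\ell_0\Big]-16y+8y\ell_0,\\
\av{T_\phi}_{\rm out}={}&2(w-1)\big[\ell\ell_1-2\Li_2(-y)\big]+\frac12
-\frac{17}4w-2y^2\\
&-\Big[\frac{3w+z}2+\frac{(2w-1)y}\beta\Big]\ell
+\Big[\frac{2w-1}\beta+\Big(2-\frac K2\Big)\beta\Big]\ell_1 .
\end{align*}
For $\phi$ the contour runs from $0$ to $e^{-i\pi}$ on the inner branch, and
from there to $+\infty$ on the outer one. Equivalently, we integrate the outer
branch over all $K>0$ and add the difference of the two branches on the segment
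$K=\xi e^{-i\pi}$, $0<\xi<1$. Each piece is defined by analytic continuation in
$u$. With $\theta=\pi/6-\arcsin(\sqrt\xi/2)$ the difference is
\begin{align*}
\av{T_\phi}_{\rm in}-\av{T_\phi}_{\rm out}={}&
\frac{1+\xi}\xi\Big(6\theta^2-\frac{\ln^2\xi}2\Big)
-\Big(\frac5{2\xi}+\frac\xi4\Big)\ln\xi\\
&-\frac{(1-\xi)(25+7\xi)}{4\xi}+\frac{3(20+2\xi-\xi^2)}{2\sqrt{\xi(4-\xi)}}\,\theta .
\end{align*}
It describes the emission of a gluon of squared mass $\xi$ in the decay
$t\to b\phi$, cf.~\cite{BB,width}.

The integrals (\ref{mellin}) are now done with $|dK|=\beta\,dy/w^2$. Every
rational function of $y$ has the form $F_1(w)+\beta F_2(w)$, and pure powers of
$K$ integrate to zero. Euler's integral and its derivatives give
\[
\int_0^\infty dy\,w^{u-1}\big\{1,\ \ell_0,\ \beta\ell_0,\ \ell_1,\ {\cal L}\big\}
=S\,\big\{1,\ -\Theta,\ -1/u,\ \Psi_1,\ \Psi\big\},
\]
where
\[
\Theta=\pi\cot\pi u,\quad \Psi_1=\psi(1-u)-\psi(1-2u),\quad
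\Psi=\psi(1)+\psi(1-2u)-2\psi(1-u).
\]
The dilogarithms and $\theta^2$ are removed by integrating by parts. Two further
functions then remain,
\[
\Xi(u)=\int_0^1\frac{4\ln z\,dz}{1-z^2}\,\frac{z^u}{(1-z)^{2u}},\qquad
U(u)=\int_0^1\frac{\theta\,\xi^{-u}\,d\xi}{\sqrt{\xi(4-\xi)}} .
\]
With $u_1=1-u$ and $u_2=2-u$ they satisfy
\[
\Xi(u-1)=-4\,\Xi(u)-\frac{4S}u,\qquad
u_1U(u-1)=2(1-2u)U(u)-\frac1{2u_1}.
\]
The transform of $\av{T_0}$ is the function $\M_0$ given above, and the others
are
\begin{align}
\M_\chi={}&3S\Big[2\Theta-\frac1u+\frac2{u_1}-\frac1{u_2}\Big],\label{Mchi}\\
\M_H\big|_{r=0}={}&\M_\chi+\frac{16(1-3u)}{u\,u_1}\,\Xi\nonumber\\
&+8S\Big[{\cal R}\,(2\Psi+3\Theta)-3\Theta+\frac3{u^2}-\frac6u+\frac2{u_1^2}
-\frac7{u_1}-\frac2{u_2}\Big],\label{MH}\\
\M_\phi={}&S\Big[{\cal R}_1(i\pi+\Theta-4\Psi_1)+12\Psi_1+\frac2{u_1}
-\frac4{u_1^3}+\frac6{u_2^2}\Big]\nonumber\\
&-e^{i\pi u}\Big[6(6-{\cal R}_1)U+\frac1{u^3}+\frac5{2u^2}+\frac{25}{4u}
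-\frac4{u_1^3}+\frac6{u_1}+\frac1{u_2^2}+\frac1{4u_2}\Big],\label{Mphi}
\end{align}
where
\[
{\cal R}=-\frac1u+\frac2{u_1}-\frac1{u_1^2}+\frac3{u_2},\qquad
{\cal R}_1=3+\frac1u-\frac4{u_1}+\frac2{u_1^2}-\frac3{u_2}.
\]

The Taylor coefficients of $U$ are known log-sine integrals at $\pi/3$
\cite{polylog}. In $\Xi$, the partial fraction $1/(1-z)$ gives an Euler
integral. The fraction $1/(1+z)$ reduces to tabulated Nielsen polylogarithms at
$-1$ \cite{polylog} through the hypergeometric identity
\[
\int_0^1\frac{z^i(1-z)^j}{1+z}\,dz
=2^j\,\frac{\Gamma(1+i)\Gamma(1+j)}{\Gamma(1+i+j)}
\int_0^1\frac{x^{i+j}\,dx}{(1+x)^{1+j}},
\]
differentiated with respect to $i$ at $i=u$, $j=-2u$. In this way
\begin{align*}
U&=\tfrac16\zeta_2+\tfrac23\zeta_3u+\tfrac{41}{24}\zeta_4u^2
+\big(\tfrac{19}6\zeta_5+\tfrac13\zeta_2\zeta_3\big)u^3+\dots,\\
\Xi&=-3\zeta_2+\big(6\zeta_2L-\tfrac72\zeta_3\big)u
-\big(\tfrac{41}4\zeta_4+A_4\big)u^2
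+\big(\tfrac{31}8\zeta_5-7\zeta_2\zeta_3-A_5\big)u^3+\dots,
\end{align*}
and for $r=0$
\begin{align*}
{\rm Re}\,\M={}&-\frac9{u^2}-\frac{57}{2u}-\tfrac{167}4+3\zeta_2+96\zeta_2L-30\zeta_3\\
&+\big(-\tfrac{429}8+38\zeta_2-192\zeta_2L+35\zeta_3+168\zeta_4-16A_4\big)u\\
&+\big(-\tfrac{1035}{16}+\tfrac{185}4\zeta_2-192\zeta_2L+\tfrac{99}2\zeta_3
-\tfrac{1599}4\zeta_4+32A_4\\
&\qquad+251\zeta_5+6\zeta_2\zeta_3-16A_5\big)u^2+\dots
\end{align*}
Together with $s=-4$ and Eq.~(\ref{main}) this gives Eq.~(\ref{c123}).

These results can be compared with earlier work in four ways. First, when
$M_t/m$ is expressed through $m$ at $\mu=m$, our coefficient of
$C_FX\alpha_s/4\pi$ for $r=0$ is
$c_1-28=-\frac{215}4+3\zeta_2+96\zeta_2L-30\zeta_3$. This is the limit
$M_H\to0$ of the real part of Eq.~(13) of \cite{JK2} with the tadpoles omitted.
Second, $\gamma_1$ and $\gamma_2$ in Eq.~(\ref{gam}) agree with the two-loop
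renormalization constant of \cite{JK2} and with the $\beta_0$ term of the
three-loop constant of \cite{GW}.

Third, the imaginary part of Eq.~(\ref{ren}) shows that the QCD correction to
the width is generated, in the sense of Eq.~(\ref{mellin}), by
$-2[{\rm Im}\,\M/\pi+(1+u)\M_0]$. From Eq.~(\ref{Mphi}),
\[
{\rm Im}\,\M/\pi=-\frac3u-7+4\zeta_2+\big(6\zeta_3-5\zeta_2-\tfrac34\big)u+\dots,
\]
and the correction factor is
\[
1+C_Fa\big(\tfrac54-2\zeta_2\big)
+\tfrac12C_Fn_la^2\big(-\tfrac49+\tfrac{23}{18}\zeta_2+\zeta_3\big),
\]
in agreement with the known two- and three-loop results \cite{JK2,width}.
Fourth, the leading renormalon of the pole mass should not depend on $X_t$. For
$r=0$ this requires $\M\simeq-3\M_0\simeq-12/(1-2u)$ near $u=\frac12$.
Eqs.~(\ref{Mchi}), (\ref{MH}) and (\ref{Mphi}) contribute $4$, $-12$ and $-4$ to
the numerator, as required.

For numerical illustration we take the input of \cite{BKV}: $M_t=172.56$~GeV,
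$M_H=125.20$~GeV and $\alpha_s(M_t)=0.107449$, with $X_t=3.110\times10^{-3}$.
Eqs.~(\ref{ratio}) and (\ref{T5}), multiplied by $Z$, then give tadpole
contributions to $m_{\rm tadp}$ of $-241$, $-94$ and $-46$~MeV at three, four
and five loops. The three-loop tadpole term is $-383.5\,X_ta^2$, to be compared
with the complete coefficient $-388.4\,X_ta^2$ that follows from \cite{BKV}.

For the other diagrams we have evaluated Eq.~(\ref{TH}) at $r=0.5264$ by hand,
with the trapezoidal rule in $\ln[x/(1-x)]$. At $\ln K=-2,0,2,4$ this gives
$\av{T_H}\approx-7.96$, $-4.68$, $-2.69$, $-0.788$. Supplemented by the
behaviour at small and large $K$, these values lead to
\[
c_1\approx24.2,\qquad c_2\approx29,\qquad c_3\approx260 .
\]
The quadrature is coarse and comes without a rigorous error bound; none of the
formulae above relies on it. The first number tests the dependence on $M_H$,
because the two-loop entry in Table~I of \cite{BKV} corresponds to $c_1=24.20$.
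The last one gives $C^{(\alpha_s^3X_t)}\approx-2.4\,n_l^2+O(n_l)$.

We have not calculated the lower powers of $n_l$, nor the effect of the gauge
boson masses. The customary replacement $n_l\to n_l-33/2$ \cite{BB} would give a
four-loop shift of $m_{\rm notadp}$ of about $-7$~MeV. This indicates only an
order of magnitude, since at three loops the same replacement overestimates the
complete result by a factor of almost four.

Summary: The terms of order $X_t\alpha_s^nn_l^{n-1}$ in the relation between the
pole mass and the tadpole-free $\ms$-mass are given by Eq.~(\ref{main}) for
every loop order and every Higgs mass. For $M_H=0$ their generating function is
known in closed form, and the four-loop coefficient is given in
Eq.~(\ref{c123}). The mass defined with tadpoles follows through five loops from
Eqs.~(\ref{ratio}) and (\ref{T5}), which are complete in $n_l$.

\begin{thebibliography}{99}

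\bibitem{veltman}
M.~J.~G.~Veltman, Nucl.\ Phys.\ B {\bf 123} (1977) 89.

\bibitem{rho3}
J.~J.~van der Bij et al., Phys.\ Lett.\ B {\bf 498} (2001) 156;\\
M.~Faisst et al., Nucl.\ Phys.\ B {\bf 665} (2003) 649.

\bibitem{JK1}
F.~Jegerlehner and M.~Yu.~Kalmykov, Nucl.\ Phys.\ B {\bf 676} (2004) 365.

\bibitem{JK2}
F.~Jegerlehner and M.~Yu.~Kalmykov, Acta Phys.\ Pol.\ B {\bf 34} (2003) 5335
[hep-ph/0310361].

\bibitem{FKV}
M.~Faisst, J.~H.~K\"uhn, and O.~Veretin, Phys.\ Lett.\ B {\bf 589} (2004) 35.

\bibitem{twoloop}
B.~A.~Kniehl, A.~F.~Pikelner, and O.~L.~Veretin, Nucl.\ Phys.\ B {\bf 896}
(2015) 19;\\
S.~P.~Martin, Phys.\ Rev.\ D {\bf 93} (2016) 094017.

\bibitem{QCD4}
P.~Marquard et al., Phys.\ Rev.\ D {\bf 94} (2016) 074025.

\bibitem{GW}
D.~Gaggero and C.~Williams, arXiv:2609.40229.

\bibitem{BKV}
M.~A.~Bezuglov, B.~A.~Kniehl, and O.~L.~Veretin, arXiv:2612.33744.

\bibitem{Martin4}
S.~P.~Martin, Phys.\ Rev.\ D {\bf 92} (2015) 054029.

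\bibitem{MMS}
A.~Maier, P.~Marquard, and Y.~Schr\"oder, arXiv:2605.10635.

\bibitem{chain}
A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ {\bf 95} (1984) 277;\\
M.~Beneke and V.~M.~Braun, Nucl.\ Phys.\ B {\bf 426} (1994) 301;\\
M.~Neubert, Phys.\ Rev.\ D {\bf 51} (1995) 5924;\\
P.~Ball, M.~Beneke, and V.~M.~Braun, Nucl.\ Phys.\ B {\bf 452} (1995) 563.

\bibitem{BB}
M.~Beneke and V.~M.~Braun, Phys.\ Lett.\ B {\bf 348} (1995) 513.

\bibitem{Smirnov}
V.~A.~Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses}
(Springer, 2002).

\bibitem{LR}
M.~J.~Levine and R.~Roskies, Phys.\ Rev.\ D {\bf 9} (1974) 421.

\bibitem{width}
B.~H.~Smith and M.~B.~Voloshin, Phys.\ Lett.\ B {\bf 340} (1994) 176;\\
A.~Czarnecki, hep-ph/9503444.

\bibitem{polylog}
L.~Lewin, {\it Polylogarithms and Associated Functions} (North-Holland, 1981);\\
A.~Devoto and D.~W.~Duke, Riv.\ Nuovo Cim.\ {\bf 7N6} (1984) 1;\\
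J.~M.~Borwein, D.~J.~Broadhurst, and J.~Kamnitzer, Exp.\ Math.\ {\bf 10}
(2001) 25.

\end{thebibliography}
\end{document}
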